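\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\n}{\mathbf n}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Existence of Fermat near misses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integer solutions of $x^4+y^4-w^2=n$ are not thin whenever $n=\pm2m^2\ne0$, and that the same holds with $n=m^2$ for $100\%$ of the integers $m\not\equiv2\bmod4$. In particular, the integral Hasse principle holds for almost all squares $n$. Earlier work of Alessandr\`i and Loughran needed a suitable solution as input. We also extend their theorem on double conic bundle surfaces to the case where its simple connectedness hypothesis fails.
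\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fermat near misses}
For which integers $n\neq0$ does the surface
$$U_n:\quad x^4+y^4-w^2=n$$
have infinitely many integral points? This is a weighted analogue of the question for sums of three cubes. Alessandr\`i and Loughran \cite[Prop.~5.1]{AL} showed that the del Pezzo surface compactifying $U_n$ has a conic bundle exactly when $n$ has the form $m^2$, $\pm2m^2$ or $-4m^4$. They proved \cite[Thm.~1.1]{AL} that $U_n(\Z)$ is not thin for $n=m^4$ and $n=-4m^4$. For $n=m^2$ and $n=\pm2m^2$ they reach this conclusion provided that a solution satisfying certain inequalities is given. Up to fourth powers, their examples cover six values of $n$. More recently, Alessandr\`i and He \cite{AH} determined the integral Brauer--Manin obstruction for $n=m^2$ with $m$ odd and squarefree, leaving the existence of solutions open.

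Our main result requires no solution as input.

\begin{theorem}\label{thm:Fermat}
Let $m$ denote a positive integer.
\begin{enumerate}
\item The sets $U_{2m^2}(\Z)$ and $U_{-2m^2}(\Z)$ are not thin, for every $m$.
\item The set $U_{m^2}(\Z)$ is not thin for all but $o(M)$ of the $m\le M$ with $m\not\equiv2\bmod4$. Among the $m\equiv0,\pm1,4\bmod8$, the number of exceptions is $O_\ep(M/(\log M)^{2-\ep})$ for every $\ep>0$.
\item For every $m$, the set $U_{m^2}(\Z)$ is not thin if and only if it is infinite, if and only if it contains a point with $\max(x^2,y^2)\ge m$.
\end{enumerate}
\end{theorem}

If $m\equiv2\bmod4$, then $U_{m^2}$ has no point modulo $16$. Part (2) therefore shows that the integral Hasse principle holds for $100\%$ of the surfaces $U_{m^2}$. Its error term is small enough to cover almost all primes $m\equiv\pm1\bmod8$. That error term is false for the classes $\pm3\bmod8$, which contain $\gg M/(\log M)^{1/4}$ values of $m\le M$ with a Brauer--Manin obstruction \cite{AH}.

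\begin{remark}
It is conjectured in \cite[Conj.~1.6]{AL} that $U_n(\Z)$ is infinite whenever it is non-empty. Theorem~\ref{thm:Fermat} proves this for all $n=\pm2m^2$ and for almost all squares. We do not prove it for every square: there remains a set of $m$ of density zero, for which all solutions would satisfy $x^2,y^2<m$. We have no result for those $n$ without a conic bundle.
\end{remark}

\subsection{Conic bundles}
To pass from one solution to many we use the following setting. Let $k$ be a number field and $S$ a finite set of places including the archimedean ones. Let $X$ be a smooth projective surface over $k$ with distinct conic bundles $\pi_1,\pi_2:X\to\P^1$, whose fibre classes are $C_1,C_2$. Let $D\subset X$ be a smooth geometrically irreducible curve with $D\cdot C_1=D\cdot C_2=2$. Fix a projective model $\mathcal X$ over $\O_{k,S}$. An \emph{integral point} is an element of $(\mathcal X\setminus\mathcal D)(\O_{k,S})$, where $\mathcal D$ is the closure of $D$.

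Let $E$ be the union of the curves contracted by both $\pi_i$, and put $V=X\setminus(D\cup E)$. If $C_1\cdot C_2=1$, then $(\pi_1,\pi_2):X\to\P^1\times\P^1$ is birational and sends $D$ to a curve $F=0$ of bidegree $(2,2)$. Evaluating $F$ then gives a map $V(k)\to k^\times/k^{\times2}$.

\begin{theorem}\label{thm:general}
Let $\Sigma$ be the set of integral points lying on a smooth fibre, of $\pi_1$ or $\pi_2$, which has infinitely many integral points.
\begin{enumerate}
\item If $C_1\cdot C_2\ge2$, then $\Sigma$ is not thin if and only if it is Zariski dense.
\item If $C_1\cdot C_2=1$, then $\Sigma$ is not thin if and only if $F(\Sigma)\subset k^\times/k^{\times2}$ is infinite.
\end{enumerate}
Moreover, $\Sigma$ is Zariski dense as soon as one smooth fibre $C$ of $\pi_1$ with infinitely many integral points satisfies:
\begin{enumerate}
\item[(a)] the map $\pi_2|_D$ is unramified along $C\cap D$;
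\item[(b)] if $|S|=1$, only finitely many integral points $x\in C$ have $\pi_2(x)\in\pi_2(D(k))$.
\end{enumerate}
\end{theorem}

In \cite[Thm.~1.5]{AL} non-thinness is obtained from such a fibre when $V$ is simply connected. We show that this hypothesis is equivalent to $C_1\cdot C_2\ge2$. Thus (1) recovers that theorem, and (2) treats the case which it excludes. The following answers \cite[Question~4.5]{AL} when the given point lies on one of the two lines. The general case of that question remains open.

\begin{corollary}\label{cor:cubic}
Let $X$ be a smooth cubic surface over $\Q$ with two skew lines over $\Q$, and let $D$ be a smooth hyperplane section. If one of the lines contains a point of $(\mathcal X\setminus\mathcal D)(\Z)$, then this set is not thin.
\end{corollary}

\subsection{Method of proof and related literature}
Theorem~\ref{thm:general} uses the double fibration method of Corvaja and Zannier \cite{CZ}, in the form developed for integral points by Coccia \cite{Co} and in \cite{AL}. Starting from the integral points of a line, as in Corollary~\ref{cor:cubic}, goes back to Beukers \cite{Be} and Hassett--Tschinkel \cite{HT}.

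Theorem~\ref{thm:Fermat}(1) rests on a short observation. The solutions with $xy=m$ are set aside in \cite[Rem.~1.2]{AL}, and one conic through each of them does have only finitely many integral points. The second conic through them usually has infinitely many.

For $n=m^2$ there are no obvious solutions, and most of our work goes into this case. We view the conics as binary quadratic forms which should represent $m$, and bound the variance of the number of representations. This strategy is due to Ghosh and Sarnak \cite{GS} for Markoff surfaces, following Bourgain and Fuchs \cite{BF}, and was made quantitative by Mishra \cite{Mi}. Our forms are integral only on certain sublattices, which we parametrise by $\Z[\zeta_8]$. Their discriminants are values of a binary quartic form, so they form a sparse set. We use the determinant method to discard coincidences among them, and high moments of character sums to average over them.

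\subsection*{Outline of the paper}
Standard tools are collected in \S\ref{sec:prelim}. Theorem~\ref{thm:general} and Corollary~\ref{cor:cubic} are proved in \S\ref{sec:double}. The analytic argument occupies \S\ref{sec:analytic}, which is independent of \S\ref{sec:double}. We deduce Theorem~\ref{thm:Fermat} in \S\ref{sec:Fermat}.

\subsection*{Notation}
A \emph{cover} is a finite surjective morphism from a normal geometrically integral variety. A subset of $X(k)$ is \emph{thin} if, away from a proper closed subset, each of its points lifts to a $k$-point of one of finitely many covers of degree greater than $1$. We put $e(\theta)=\exp(2\pi i\theta)$. The letter $\ell$ denotes a prime, and $\sum_h$ is a sum over the reduced residues modulo the relevant denominator.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integral points on conics}
Let $C\subset X$ be a smooth fibre meeting $D$ transversally.

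\begin{lemma}\label{lem:Pell}
Suppose that $C$ has an integral point $x$.
\begin{enumerate}
\item If $(C\cap D)(k_v)\ne\emptyset$ for some $v\in S$, and either $|S|\ge2$ or $(C\cap D)(k)=\emptyset$, then $C$ has infinitely many integral points.
\item Let $Y\to C\setminus D$ be finite \'etale. If $C$ has infinitely many integral points, then the fibre of $Y$ over infinitely many of them is isomorphic to the fibre over $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We follow \cite[\S5]{HT}. Regard $C\setminus D$ as a torus $G$ with identity $x$. For $v\notin S$ the $v$-integral points form a compact open subset of $G(k_v)$, which is the maximal compact subgroup for almost all $v$. So the integral points contain a finite index subgroup of the $S$-unit group of $G$, and lie in finitely many of its cosets. Dirichlet's unit theorem gives (1). For a suitable $N\geq1$, the pull-back of $Y$ by the $N$th power map is geometrically trivial, hence is $G\times Y_x$. Taking $N$th powers in the finite index subgroup gives (2).
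\end{proof}

\begin{lemma}[{cf.~\cite[Lem.~5.3]{Co}}]\label{lem:Siegel}
If a cover $Y\to C$ ramifies over a point outside $D$, then only finitely many integral points of $C$ lift to $Y(k)$.
\end{lemma}
\begin{proof}
The inverse image of $C\setminus D$ has negative Euler characteristic, so Siegel's theorem applies.
\end{proof}

\subsection{Counting points}
We use three bounds, whose implied constants depend at most on $\ep$.
\begin{enumerate}
\item[(C1)] An absolutely irreducible polynomial of degree $4$ in two variables has $O(B^{1/4+\ep})$ integer zeros of size at most $B$ \cite{BP}.
\item[(C2)] A smooth quartic surface in $\P^3$ has $O(B^{16/9+\ep})$ rational points of height at most $B$ outside its lines \cite[Thm.~10]{HB2}.
\item[(C3)] A parallelogram of area $B$ centred at the origin contains $O(1+B/d)$ primitive vectors of a lattice of determinant $d$ \cite[Lem.~1(vii)]{HB2}.
\end{enumerate}

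\subsection{Gauss sums}
Let $q$ be a binary quadratic form whose Gram matrix has coprime integer entries and determinant $-\Delta<0$. For $(h,r)=1$ and $\n\in\Z^2$ put
$$G_q(h,r;\n)=\sum_{\x\bmod r}e\big((hq(\x)+\n\cdot\x)/r\big).$$
Let $q^*$ be the adjugate form. By expanding $|G_q|^2$, and by completing the square, one finds
\begin{equation}\label{eq:Gauss}
G_q\ll r(r,\Delta)^{1/2},\qquad G_q=r\leg{\Delta}{r}e\Big(\frac{\overline{4h\Delta}\,q^*(\n)}{r}\Big)\ \text{ if }(r,2\Delta)=1,
\end{equation}
where the bar denotes an inverse modulo $r$. For two such forms put
$$K_r(\n,\n')=\sum_hG_q(h,r;\n)\overline{G_{q'}(h,r;\n')}.$$
This is unchanged when $(\n,\n')$ is scaled by a unit modulo $r$, so it is multiplicative in $r$ by the Chinese remainder theorem. With $c_r$ denoting the Ramanujan sum,
\begin{equation}\label{eq:K}
K_r(\n,\n')=r^2\leg{\Delta\Delta'}{r}c_r\big(\Delta'q^*(\n)-\Delta q'^*(\n')\big)\quad\text{if }(r,2\Delta\Delta')=1.
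\end{equation}

\section{Double conic bundle surfaces}\label{sec:double}
We use the setting of Theorem~\ref{thm:general}, and write $\{i,j\}=\{1,2\}$.

\subsection{Fundamental groups}
\begin{lemma}\label{lem:pi1}
The geometric fundamental group of $V$ is trivial if $C_1\cdot C_2\ge2$, and has order $2$ if $C_1\cdot C_2=1$.
\end{lemma}
\begin{proof}
We work over $\mathbb C$. The fibres of $\pi_1$ are reduced, and none lies in $D\cup E$. By \cite[Lem.~1.5]{No}, the fundamental group of a general fibre $\mathbb C^\times$ of $V\to\P^1$ surjects onto that of $V$. Both its generator and the inverse are loops around the irreducible curve $D$, so they are conjugate in $V$. The group thus has order at most $2$. If $C_1\cdot C_2=1$, the cover $u^2=F$ shows that the order is $2$.

Suppose that the order is $2$. The components of $E$ are disjoint $(-1)$-curves, and we contract them. The image $D'$ of $D$ is the branch curve of a double cover, so $D'\sim2L$ with $L\cdot C_1=L\cdot C_2=1$. Each remaining singular fibre of $\pi_1$ has a component of $L$-degree $0$. Hence $L$ is pulled back from a class of relative degree $1$ on a Hirzebruch surface, and $K\cdot L=-2-L^2$. Therefore $0\le p_a(D')=L^2-1$. The Hodge index theorem, applied to $L$ and $C_1+C_2$, gives $L^2\,(C_1\cdot C_2)\le2$. If $C_1\cdot C_2\ge2$, then equality holds, so $L^2=1$ and $C_1+C_2\equiv2L$. Intersecting with $K$ gives $-4=-6$, which is absurd.
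\end{proof}

\subsection{Preparations}
The next two lemmas are variants of arguments in \cite{Co} and \cite[\S3]{AL}. They hold for every value of $C_1\cdot C_2$.

\begin{lemma}\label{lem:lift}\hfill
\begin{enumerate}
\item Let $Y\to X$ be a cover with a branch component, other than $D$, on which $\pi_i$ is non-constant. For $P\in\P^1(k)$ outside a thin set, only finitely many integral points of $\pi_i^{-1}(P)$ lift to $Y(k)$.
\item Let $T\subset\P^1(k)$ be thin. All but finitely many fibres of $\pi_i$ have only finitely many integral points $x$ with $\pi_j(x)\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Y\to B\to\P^1$ be the Stein factorisation. If $B\to\P^1$ has degree greater than $1$, take the thin set to be the image of $B(k)$. Otherwise Lemma~\ref{lem:Siegel} applies to all but finitely many fibres.

(2) We may take $T$ to be the image of $B(k)$ for a cover $B\to\P^1$ of degree greater than $1$. All but finitely many fibres $C$ of $\pi_i$ meet the fibres of $\pi_j$ over its branch points transversally and away from $D$. Then $\pi_j|_C$ and $B\to\P^1$ have disjoint branch loci. As $\P^1$ is simply connected, $C\times_{\P^1}B$ is geometrically integral. It ramifies over a point of $C\setminus D$, so Lemma~\ref{lem:Siegel} applies.
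\end{proof}

In particular, all but finitely many fibres of $\pi_i$ satisfy (a) and (b), with $\pi_j$ in place of $\pi_2$.

\begin{lemma}\label{lem:move}
Let $C$ be a smooth fibre of $\pi_i$ satisfying \textup{(a)} and \textup{(b)}. For all but finitely many integral points $x\in C$, the fibre of $\pi_j$ through $x$ has infinitely many integral points.
\end{lemma}
\begin{proof}
A compact subset of $\prod_{v\in S}(C\setminus D)(k_v)$ contains only finitely many integral points. An infinite set of exceptions would thus contain a sequence converging, for some $v\in S$, to a point of $(C\cap D)(k_v)$. By (a), the set $\pi_j(D(k_v))$ is a neighbourhood of the image of this point. So almost all fibres of $\pi_j$ through the sequence meet $D(k_v)$. By (b) and Lemma~\ref{lem:Pell}(1), almost all of them have infinitely many integral points, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
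The last assertion follows from Lemma~\ref{lem:move}. The conditions in (1) and (2) are clearly necessary. Assume that the relevant one holds, but that every point of $\Sigma$ outside a curve $Z$ lifts to one of finitely many covers of degree greater than $1$.

Call a fibre \emph{general} if it is smooth, transverse to $D$, and satisfies (a) and (b). In case (1) put $\Sigma'=\Sigma$; by Lemma~\ref{lem:pi1} none of our covers is \'etale over $V$. In case (2), those which are \'etale over $V$ have the form $u^2=c_lF$. By the Chevalley--Weil theorem, $F$ takes finitely many values on the integral points of each smooth fibre. We can therefore choose an integral point $x_0$, on a general fibre with infinitely many integral points, such that $F(x_0)$ differs from all the $c_l$. Put $\Sigma'=\{x\in\Sigma:F(x)=F(x_0)\}$, and discard the covers which are \'etale over $V$.

Call a general fibre \emph{rich} if it contains infinitely many points of $\Sigma'$. A rich fibre exists, by Zariski density in case (1) and by Lemma~\ref{lem:Pell}(2) in case (2). By Lemmas~\ref{lem:move} and~\ref{lem:Pell}(2), all but finitely many points of $\Sigma'$ on a rich fibre lie on a rich fibre of the other fibration. So both fibrations have infinitely many rich fibres.

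By purity, each remaining cover has a branch component outside $D\cup E$. Say that the cover has type $1$ if $\pi_1$ is non-constant on such a component, and type $2$ otherwise. Lemma~\ref{lem:lift}(1) applies to $\pi_i$ and the covers of type $i$, and gives a thin set $T_i$. Add to $T_1$ the finitely many points whose fibre contains a component of $Z$ or of a branch locus.

By Lemma~\ref{lem:lift}(2), some rich fibre of $\pi_1$ has only finitely many integral points above $T_2$. Hence infinitely many rich fibres of $\pi_2$ lie over points outside $T_2$. By the same lemma, one of these, say $C$, has only finitely many integral points above $T_1$. Choose $x\in C\cap\Sigma'$ which lifts to no cover of type $2$, has $\pi_1(x)\notin T_1$, and lies on a rich fibre $C'$ of $\pi_1$.

The covers of type $2$ are \'etale over $C'\setminus D$. By Lemma~\ref{lem:Pell}(2), infinitely many points of $C'\cap\Sigma'$ lift to none of them. Only finitely many of these points lie on $Z$ or lift to a cover of type $1$. This is a contradiction. \qed

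\subsection{Proof of Corollary \ref{cor:cubic}}
Let $\pi_i$ be the conic bundle given by the planes through the line $L_i$, and suppose that $L_1$ has an integral point. Then $C_1\cdot C_2=1$, and $E$ consists of the five disjoint lines meeting both $L_1$ and $L_2$. The integral points of $L_1\setminus D\cong\mathbb A^1$ contain an arithmetic progression, so they approach the point $P=L_1\cap D$ from both sides.

The map $\pi_2|_{L_1}$ is an isomorphism, and $\pi_2(D(\R))$ contains a one-sided neighbourhood of $\pi_2(P)$. Hence infinitely many integral points $x\in L_1$ have $\pi_2(x)\in\pi_2(D(\R))$. Only finitely many have $\pi_2(x)\in\pi_2(D(\Q))$, by Siegel's theorem for the genus one curve $D$. So $L_1\cap\Sigma$ is infinite by Lemma~\ref{lem:Pell}.

The divisor of $F$ on $X$ is $D+E$. Each cover $u^2=cF$ of $L_1$ therefore has at least four branch points, and so has positive genus. By Siegel's theorem $F(L_1\cap\Sigma)$ is infinite, and Theorem~\ref{thm:general}(2) applies. \qed

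\section{Integers represented by a family of conics}\label{sec:analytic}
In this section $p$ is either $1$ or a fixed prime congruent to $5$ modulo $8$, and implied constants may depend on $p$ and $\ep$. If $p=1$, call $m$ \emph{admissible} when $m\equiv0,\pm1,4\bmod8$. If $p>1$, call $m$ admissible when $m\equiv\pm1\bmod8$ and $p\nmid m$.

\begin{theorem}\label{thm:analytic}
For all but $O(M/(\log M)^{2-\ep})$ admissible $m\in[1,M]$, there are integers $x,y,w$ with $p^2(x^4+y^4)=w^2+m^2$ and $px^2>m$.
\end{theorem}

\subsection{The quadratic forms}
Let $\zeta^2=-i$ and $\O=\Z[\zeta]$. The norm $N:\O\to\Z[i]$ is $N(\mu+\nu\zeta)=\mu^2+i\nu^2$. Fix $\varpi\in\Z[i]$ with $|\varpi|^2=p$ and positive odd real part. To $\alpha\in\O$ we attach integers $s,t,a,b,c,\Delta$ by
$$s+it=\varpi\overline{N\alpha},\quad a=s^2-t^2,\quad b=2st,\quad c=|N\alpha|^2=\frac{s^2+t^2}{p},\quad\Delta=ab.$$
Let $\Omega_\ell\subset\O\otimes\Z_\ell$ be the set of units if $\ell\mid2p$, and the set where $\ell\nmid N\alpha$ otherwise. Its measure is positive and equal to $1-O(\ell^{-2})$. Call $\alpha$ \emph{primitive} if it lies in every $\Omega_\ell$. Then $s,t$ are coprime and of opposite parity, so $(a,b,pc)$ is a primitive Pythagorean triple. If $0<t<s$, then $\Delta$ is not a square, by Fermat's theorem on $x^4+y^4=w^2$.

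For primitive $\alpha$ define
$$\Lambda_\alpha=\{(x,y)\in\Z^2:\alpha\mid x+\zeta y\},\qquad q_\alpha(x,y)=(ax^2-by^2)/c.$$
Since $\Z$ surjects onto $\Z[i]/(N\alpha)$, the map $\Z+\Z\zeta\to\O/(N\alpha)$ is surjective. In particular $\Lambda_\alpha$ has index $c$. If $x+\zeta y=\alpha\beta$, then
\begin{equation}\label{eq:norm}
(a+ib)(x^2+iy^2)/c=\varpi^2\,\overline{N\alpha}\,N\beta\in\Z[i].
\end{equation}
This number has real part $q_\alpha(x,y)$ and norm $p^2(x^4+y^4)$. As $a<pc$, a positive integer $m$ satisfies the conclusion of Theorem~\ref{thm:analytic} if $m\in q_\alpha(\Lambda_\alpha)$ for some primitive $\alpha$ with $0<t<s$.

By \eqref{eq:norm}, the Gram matrix of $q_\alpha$ on $\Lambda_\alpha$ is integral. Its determinant is $-\Delta$, and its entries are coprime because $a,b,c$ are pairwise coprime. Put
$$g_\alpha(h/r)=r^{-2}\sum_{\x\in\Lambda_\alpha/r\Lambda_\alpha}e(hq_\alpha(\x)/r).$$
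The lattice $\Lambda_\alpha$ is identified with the kernel of the surjection $\O\to\O/(\Z+\Z\zeta)$, $\beta\mapsto\alpha\beta$. Together with \eqref{eq:norm}, this shows that $g_\alpha(h/r)$ depends only on $\alpha$ modulo $r$. Let $\tilde g(h/r)$ be its mean over $\alpha\in\prod_{\ell\mid r}\Omega_\ell$.

\subsection{Choice of the family}
Let $M$ be large and put $A=M^\delta$, where $\delta>0$ is a small absolute constant. Exponents written $O(1)$ do not depend on $\delta$, so we may assume that $A^{O(1)}\le M^{1/100}$. We take $\ep$ small in terms of $\delta$. The letter $H$ runs over the powers of $16$ in $[A^{0.999},A]$. There are $J\asymp\log M$ of these.

Choose a closed interval $\mathcal I\subset(0,1)$ disjoint from its images under the finitely many non-trivial M\"obius maps permuting $\{0,\infty,\pm1\}$. Fix a small closed cube $\mathcal B\subset\O\otimes\R$ on which $s>0$ and $t/s\in\mathcal I$. For $\alpha\in H^{1/4}\mathcal B$ we have $a,b,c,\sqrt\Delta\asymp H$. An ideal has $O(1)$ generators in $\bigcup_HH^{1/4}\mathcal B$, so each pair $(s,t)$ comes from $O(M^\ep)$ such $\alpha$. Let $\mathcal P$ be the set of pairs coming from the primitive ones.

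\begin{lemma}\label{lem:prune}
After removing $O(A^{1-1/200})$ pairs from $\mathcal P$, the following hold.
\begin{enumerate}
\item The product $\Delta(s,t)\Delta(s',t')$ is not a square for distinct pairs.
\item The integer $n^2(s^2+t^2)^2+4l^2\Delta$ is not a square for integers $1\le l,n\le A^{1/20}$.
\end{enumerate}
\end{lemma}
\begin{proof}
First remove the pairs with $l^2\mid\Delta$ for some $l>A^{1/50}$. One of the pairwise coprime integers $s,t,s+t,s-t$ then has a square factor $l_1^2$ with $l_1\gg A^{1/200}$. So there are $O(A^{1-1/200})$ such pairs.

A failure of (1) among the others gives a point on a smooth quartic surface $l'^2\Delta(s,t)=l^2\Delta(s',t')$ with $l,l'\le A^{1/50}$. A line of this surface on which $\Delta$ is not identically zero is the graph of a linear isomorphism permuting the roots of $\Delta$. By the choice of $\mathcal I$, our point lies on no line. By (C2) there are $O(A^{1/25+8/9+\ep})$ failures.

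Comparing coefficients shows that the quartic form in (2) is a square in $\mathbb C[s,t]$ only if $n^2=2l^2$, which is impossible. For fixed $l,n,t$, equating it to $z^2$ gives an absolutely irreducible quartic curve in $(s,z)$, on which we count points of size $O(A^{21/20})$. By (C1) there are $O(A^{1/10+1/2+21/80+\ep})$ failures in all. Both of the last two exponents are less than $1-1/200$.
\end{proof}

Let $\mathcal A_H$ be the set of primitive $\alpha\in H^{1/4}\mathcal B$ whose pair has not been removed. Fix smooth functions $\psi,\phi\ge0$, supported in $[1/2,3]$ and $[1,2]$ respectively, with $\psi=1$ on $[1,2]$ and $\int\phi=1$. Put $T=(\log A)/1000$ and $\xi_\pm=(\sqrt a\,x\pm\sqrt b\,y)/\sqrt c$, so that $q_\alpha=\xi_+\xi_-$. Define
$$W_\alpha(x,y)=\psi(\xi_+\xi_-/M)\,\phi\big(T^{-1}\log(\xi_+/\xi_-)\big)$$
when $\xi_\pm>0$, and $W_\alpha=0$ otherwise. On its support we have $0<x,y\ll B:=M^{1/2}A^{1/1000}$, and
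\begin{equation}\label{eq:Jac}
\frac{dx\,dy}{c}=\frac{dq_\alpha\ d\log(\xi_+/\xi_-)}{4\sqrt\Delta}.
\end{equation}
Our counting functions are
$$\N_\alpha(m)=\sum_{\x\in\Lambda_\alpha,\ q_\alpha(\x)=m}W_\alpha(\x),\qquad\N(m)=\sum_H\sum_{\alpha\in\mathcal A_H}\frac{4\sqrt\Delta}{H}\N_\alpha(m).$$

\subsection{Pairs of points on one conic}
\begin{lemma}\label{lem:diag}
Summing over $\alpha,\alpha'\in\bigcup_H\mathcal A_H$ with $N\alpha=N\alpha'$, we have
$$\sum_{\alpha,\alpha'}\sum_m\N_\alpha(m)\N_{\alpha'}(m)\ll M(\log M)^2.$$
\end{lemma}
\begin{proof}
We count $\x\in\Lambda_\alpha$ and $\x'\in\Lambda_{\alpha'}$ in the support of $W_\alpha=W_{\alpha'}$ with $q_\alpha(\x)=q_\alpha(\x')$.

First let $\x=\x'$. Write $(\alpha)=\mathfrak d\mathfrak e$ and $(\alpha')=\mathfrak d\mathfrak e'$ with $\mathfrak e,\mathfrak e'$ coprime. Then $\mathfrak e'$ is the conjugate of $\mathfrak e$ over $\Q(i)$. As $\mathfrak d\mathfrak e\mathfrak e'\mid N\alpha$, the lattice $\Lambda_\alpha\cap\Lambda_{\alpha'}$ has index $\|\mathfrak d\|\|\mathfrak e\|^2$, where $\|\cdot\|$ is the absolute norm. The support of $W_\alpha$ has area $O(MT)$ and perimeter $O(B)$. These terms therefore contribute
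$$\ll MT\sum_{\|\mathfrak d\|\ll A}\sum_{\mathfrak e}\frac1{\|\mathfrak d\|\|\mathfrak e\|^2}\ll M(\log M)^2.$$

Now fix $(s,t)$ and let $\x\ne\x'$. Then $a(x-x')(x+x')=b(y-y')(y+y')\ne0$. Hence there are factorisations $a=a_1a_2$ and $b=b_1b_2$ into positive integers, an integer $g\ge1$, and primitive vectors $u,v$ with non-zero coordinates, such that
\begin{align*}
x-x'&=gb_1u_1v_1,& x+x'&=gb_2u_2v_2,\\
y-y'&=ga_1u_1v_2,& y+y'&=ga_2u_2v_1.
\end{align*}
Substitution gives
$$4(ax^2-by^2)=g^2(a_1b_1u_1^2-a_2b_2u_2^2)(a_2b_1v_1^2-a_1b_2v_2^2).$$
So $c=c_0c_1c_2$, where $c_0,c_1,c_2$ divide the three factors on the right in turn. Let $Y_1,Y_2$ be the dyadic sizes of the larger term in the two brackets. Each of the four monomials on the right is $a(x\pm x')^2$ or $-b(y\pm y')^2$, so $g^2Y_1Y_2\ll HB^2$. There are $O(M^\ep)$ choices for the factorisations and the $Y_i$.

Write the first bracket as $e_1u_1^2-e_2u_2^2=\pm c_1n$. Here $e_1e_2=\Delta$, so $n\ge1$. With $l=|u_1u_2|pc/c_1$ we have
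$$n^2(s^2+t^2)^2+4l^2\Delta=(pc/c_1)^2(e_1u_1^2+e_2u_2^2)^2.$$
As $l,n\ll Y_1/c_1$, Lemma~\ref{lem:prune}(2) forces $Y_1\gg c_1A^{1/20}$. The vector $u$ lies in one of $O(M^\ep)$ lattices of index $c_1$. By (C3), the number of $u$ is
$$\ll M^\ep\Big(1+\frac{Y_1}{Hc_1}\Big)\ll\frac{M^\ep Y_1}{c_1A^{1/20}},$$
and it is $O(M^\ep Y_1/(Hc_1))$ if $Y_1\ge A^3$. The same bounds hold for $v$, with $Y_2$ and $c_2$.

The terms with $Y_1,Y_2<A^3$ number $O(A^{O(1)}B)$. The others number
$$\ll M^\ep\max_{c_0c_1c_2=c}\ \sum_{g:\,c_0\mid g^2}\frac{HB^2}{g^2}\cdot\frac1{Hc_1c_2A^{1/20}}\ll\frac{M^\ep B^2}{HA^{1/20}},$$
since $\sum_{c_0\mid g^2}g^{-2}\ll1/c_0$. Summing over $H$, over $(s,t)$, and over the $O(M^\ep)$ choices of $\alpha,\alpha'$ gives $O(M)$.
\end{proof}

\subsection{Averages of Gauss sums}
Put $R=A^{1/10000}$ and $z=(\log M)^4$. Let $P$ be the least common multiple of the positive integers up to $z$, and let $\mathcal R=\{r\le R:r\mid P\}$. Normalising volume so that $\O$ has covolume $1$, put
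$$\rho=\operatorname{vol}(\mathcal B)\prod_\ell\operatorname{meas}(\Omega_\ell)>0,\qquad\Gamma_H(h/r)=\frac1H\sum_{\alpha\in\mathcal A_H}g_\alpha(h/r).$$

We need two local facts. A proportion $O(1/\ell)$ of $\Omega_\ell$ consists of non-units, and for these $\ell\nmid\Delta$. The norm maps the units onto an open subgroup of $(\Z[i]\otimes\Z_\ell)^\times$, which is the whole group for odd $\ell$ since $\Q(\zeta)/\Q(i)$ is unramified there. Using Hasse's bound for $y^2=2(x^3-x)$, we obtain, for random $\alpha\in\Omega_\ell$,
\begin{equation}\label{eq:local}
\operatorname{Prob}(\ell^k\mid\Delta)\ll\ell^{-k},\qquad\mathbb E\leg\Delta\ell\ll\ell^{-1/2}.
\end{equation}
By \eqref{eq:Gauss} it follows that, for $\ell\nmid h$,
\begin{equation}\label{eq:gtilde}
\tilde g(h/\ell)\ll\ell^{-3/2},\qquad\tilde g(h/\ell^k)\ll\ell^{-k}.
\end{equation}

\begin{lemma}\label{lem:average}
For each $H$ we have
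$$\sum_{r\le M}\sum_h\big|\Gamma_H(h/r)-\mathbf 1_{r\in\mathcal R}\,\rho\tilde g(h/r)\big|^2\ll(\log M)^{-2}.$$
\end{lemma}
\begin{proof}
\textbf{Small moduli.} We claim that $\Gamma_H(h/r)=\rho\tilde g(h/r)+O(r^4H^{-1/400})$. Restoring the $\alpha$ removed in Lemma~\ref{lem:prune} is within this error. Detect primitivity away from $2pr$ by M\"obius inversion over the integers $d\mid N\alpha$. For $d\le H^{1/24}$, count $\alpha$ in residue classes modulo $2prd$, with error $O(H^{3/4})$ for each class. Each larger $d$ divides $N\alpha$ for $O(M^\ep H/d^2)$ values of $\alpha$. The total error in the count is $O(r^4M^\ep H^{23/24})$, which proves the claim. These errors contribute $O(R^{10}H^{-1/200})$ for $r\le R$, which is acceptable.

The function $f(r)=\sum_h|\tilde g(h/r)|^2$ is multiplicative. By \eqref{eq:gtilde} we have $f(\ell)\ll\ell^{-2}$ and $f(\ell^k)\ll\ell^{-k}$. Hence $\sum_{r\nmid P}f(r)\ll\sum_{\ell^k>z}f(\ell^k)\ll z^{-1/2}$. This deals with all $r\le R$.

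\textbf{Large moduli.} The terms with $r>R$ sum to $H^{-2}\sum_{\alpha,\alpha'}\sum_{R<r\le M}\kappa(r)$, where $\kappa(r)=r^{-4}K_r(\mathbf0,\mathbf0)$ is formed from $q_\alpha$ and $q_{\alpha'}$. Write $r=r_0r_1$ with $r_0\mid(2\Delta\Delta')^\infty$ and $(r_1,2\Delta\Delta')=1$. Then
$$\kappa(r_0)\ll\frac{(r_0,\Delta)^{1/2}(r_0,\Delta')^{1/2}}{r_0},\qquad\kappa(r_1)=\leg{\Delta\Delta'}{r_1}\frac{\varphi(r_1)}{r_1^2}.$$
Put $n=10^5$ and $R_1=H^{1/(4n)}$, so that $R_1\le R^{1/2}$.

Estimating each Euler factor gives $\sum_{r_0}|\kappa(r_0)|r_0^{1/4}\ll M^\ep(\Delta,\Delta')^{1/4}$. If $d\mid\Delta'$, then one of $s',t',s'\pm t'$ is divisible by a divisor of $d$ of size $\gg d^{1/4}$. This happens for $O(M^\ep Hd^{-1/4})$ values of $\alpha'$. Hence $\sum_{\alpha'}(\Delta,\Delta')^{1/4}\ll M^\ep H$, and the terms with $r_0>R_1$ contribute $O(M^\ep R_1^{-1/4})$.

For the other terms, let $R^{1/2}\le Y\le M$ and take coefficients $|b_r|\le1/r$ supported on $Y<r\le2Y$. Put $L(s',t')=\sum_rb_r\leg{4\Delta'}{r}$. Then $L^n$ is a sum of the same shape, of length $Z=(2Y)^n\ge H^5$, whose coefficients have square sum $O(M^\ep/Z)$. By Cauchy's inequality there are $\eta_{s',t'}$ of modulus $1$ with
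$$\Big(\sum_{s',t'}|L|^n\Big)^2\ll\frac{M^\ep}{Z}\sum_{r\le Z}\Big|\sum_{s',t'}\eta_{s',t'}\leg{4\Delta'}{r}\Big|^2\ll\frac{M^\ep}{Z}(ZH+H^6)\ll M^\ep H.$$
Here $(s',t')$ runs over the $O(H)$ pairs coming from $\mathcal A_H$. We used that two distinct pairs give a non-principal character of modulus $O(H^4)$, by Lemma~\ref{lem:prune}(1). H\"older's inequality yields $\sum_{\alpha'}|L|\ll M^\ep H^{1-1/(2n)}$.

Apply this for each $\alpha$, each $r_0\le R_1$, and each dyadic piece of $R/r_0<r_1\le M/r_0$, with $b_r=\leg{4\Delta}{r}\varphi(r)/r^2$. As $\kappa(r_0)\ll1$, these terms contribute $O(M^\ep R_1H^{-1/(2n)})=O(M^\ep/R_1)$. Both contributions are bounded by a negative power of $M$.
\end{proof}

\subsection{The singular series}
Put
$$\mathfrak a_m(r)=\sum_h\tilde g(h/r)e(-hm/r),\qquad\mathfrak S(m)=\sum_{r\in\mathcal R}\mathfrak a_m(r).$$

\begin{lemma}\label{lem:singular}
If $m\geq1$ is admissible and has at most $10\log\log M$ distinct prime factors, then $\mathfrak S(m)\gg(\log M)^{-\ep}$.
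\end{lemma}
\begin{proof}
The function $\mathfrak a_m$ is multiplicative. For $k\ge1$, the number $\nu(\ell^k)=\sum_{j=0}^k\mathfrak a_m(\ell^j)$ is the mean over $\Omega_\ell$ of
$$\ell^{-k}\#\{\x\in\Lambda_\alpha/\ell^k\Lambda_\alpha:q_\alpha(\x)\equiv m\bmod\ell^k\}.$$
If $\ell\nmid2m$, then every solution modulo $\ell$ is non-singular. There are $\ell-\leg\Delta\ell$ of them when $\ell\nmid\Delta$, and at most $2\ell$ otherwise. So $\nu(\ell^k)=\nu(\ell)=1+O(1/\ell)$. If $\ell\mid m$ and $\ell\nmid2\Delta$, there are $(\ell-1)(1+\leg\Delta\ell)$ non-singular solutions. So \eqref{eq:local} gives $\nu(\ell^k)\ge1-O(\ell^{-1/2})$ for $\ell\mid m$.

We next show that $\nu(\ell^k)\gg_\ell1$, uniformly in $k$ and in admissible $m$. When $\alpha$ is a unit at $\ell$, the lattice is all of $\Z_\ell^2$ and
\begin{equation}\label{eq:unit}
q_\alpha=p\,\frac{(s^2-t^2)x^2-2sty^2}{s^2+t^2}.
\end{equation}
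For $\ell\nmid2p$, every unit $s+it$ arises in this way. As $N\zeta=i$, replacing $\alpha$ by $\zeta\alpha$ changes the sign of $q_\alpha$.

Suppose that $\ell\nmid2m$. We need one $\alpha\in\Omega_\ell$ which represents $m$ modulo $\ell$. For $\ell=3$ the forms $\pm px^2$ suffice. For other $\ell$ it is enough that $\ell\nmid\Delta$. This holds for every $\alpha$ if $\ell=p$. If $\ell\ne p$, it holds for $\alpha=2+i$ when $\ell=5$, and for $(s,t)=(2,1)$ when $\ell\ge7$.

Suppose that $\ell\mid2m$. The relevant $m$ lie in a compact subset of $\Z_\ell$. By the implicit function theorem, it suffices to attain each element of this set by \eqref{eq:unit} at a point $(s,t,x,y)$ with non-zero gradient. For a non-zero value the gradient condition is automatic.
\begin{itemize}
\item If $\ell$ is odd, the points $(1,t,0,1)$ with $t\in\ell\Z_\ell$ give the values $-2pt/(1+t^2)$. These cover $\ell\Z_\ell$, with non-zero derivative.
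\item Let $\ell=2$ and $p=1$. The norms include $1\pm4i$ and the squares $1+8\Z_2[i]$. So the same points with $t\in4\Z_2$ are available, and they cover $8\Z_2$. The pairs $(1,0)$ and $(1,-4)$ give forms equivalent to $x^2$ and $x^2+8y^2$. These and their negatives cover the classes $\pm1,4\bmod8$.
\item Let $\ell=2$ and $p>1$. For $\alpha=1$ we have $a\equiv5$ and $b\equiv4\bmod8$, so the values $\pm q_\alpha(x,1)$ cover the classes $\pm1\bmod8$.
\end{itemize}

Multiplying the local bounds gives
$$\sum_{r\mid P}\mathfrak a_m(r)\gg(\log z)^{-O(1)}\exp\big(-O(\sqrt{\log\log M})\big)\gg(\log M)^{-\ep}.$$
The sum of $|\mathfrak a_m(\ell^j)|$ over $1<\ell^j\le z$ is $O(1/\ell)$ if $\ell\nmid2m$, and is always $O(\log z)$ by \eqref{eq:gtilde}. Rankin's trick with exponent $1/\log z$ now gives
$$\sum_{r\mid P,\ r>R}|\mathfrak a_m(r)|\le R^{-1/\log z}\exp\big(O((\log\log M)^2)\big)\ll(\log M)^{-1}.\qedhere$$
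\end{proof}

\subsection{The variance}
\begin{proposition}\label{prop:variance}
We have $\sum_m|\N(m)-\rho JT\psi(m/M)\mathfrak S(m)|^2\ll M(\log M)^2$.
\end{proposition}
\begin{proof}
Let $S_\alpha(\theta)$, $S(\theta)$ and $S^\sharp(\theta)$ be the Fourier series with coefficients $\N_\alpha(m)$, $\N(m)$ and $\rho JT\psi(m/M)\mathfrak S(m)$. We must bound $\int_0^1|S-S^\sharp|^2$. Put $Q=M^{1/2}$ and $Q_0=M^{2/5}$. The arcs
$$\theta=h/r+\beta,\qquad(h,r)=1,\quad r\le Q,\quad|\beta|\le1/(rQ)$$
cover $\R/\Z$ by Dirichlet's theorem, and cover each point $O(1)$ times by (C3).

Put $\Psi(\tau)=\int\psi(u)e(\tau u)\,du$. On the arc around $h/r$, every other fraction with denominator at most $R$ is at distance at least $1/(2QR)$. Poisson summation therefore gives
\begin{equation}\label{eq:sharp}
S^\sharp(\theta)=\mathbf1_{r\in\mathcal R}\,\rho J\tilde g(h/r)\,MT\Psi(M\beta)+O(M^{-10}).
\end{equation}

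Identify $\Lambda_\alpha$ with $\Z^2$ by a basis with entries $O(A)$, and write $W_\alpha(\x)=w_\alpha(\x/Q)$. The coefficients of $q_\alpha$ and the points in the support of $w_\alpha$ have size $O(A^{O(1)})$. The derivatives of $w_\alpha$ of order $j$ are $O_j(A^{O(j)})$. Poisson summation gives
\begin{equation}\label{eq:Poisson}
S_\alpha(\theta)=\frac M{r^2}\sum_{\n\in\Z^2}G_{q_\alpha}(h,r;\n)I_\alpha(M\beta,Q\n/r),
\end{equation}
where $I_\alpha(\tau,\y)=\int w_\alpha(\x)e(\tau q_\alpha(\x)-\y\cdot\x)\,d\x$. By \eqref{eq:Jac} we have $I_\alpha(\tau,\mathbf0)=T\Psi(\tau)/(4\sqrt\Delta)$. The Fourier transform of $e(\tau q_\alpha)$ is $O(1/|\tau|)$. Together with the trivial estimates, this gives
$$I_\alpha\ll A^{O(1)}(1+|\tau|)^{-1},\qquad\nabla_\y I_\alpha\ll A^{O(1)}.$$
Repeated integration by parts gives an absolute constant $C$ such that $I_\alpha\ll_j|\y|^{-j}$ for all $j$, whenever $|\y|\ge A^C(1+|\tau|)$. As $|M\beta|\le Q/r$, we may truncate \eqref{eq:Poisson} at $|\n|\le A^{C+1}$ with error $O(M^{-10})$. The same bounds show that $I_\alpha(M\beta,Q\n/r)\ll A^{O(1)}r/Q$ for $\n\ne\mathbf0$.

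\textbf{Arcs with $r\le Q_0$.} By the above and \eqref{eq:Gauss},
$$S(\theta)=MT\Psi(M\beta)\sum_H\Gamma_H(h/r)+O(A^{O(1)}Q).$$
These arcs have total length $O(Q_0/Q)$, so the error contributes $O(A^{O(1)}M^{9/10})$. By \eqref{eq:sharp}, Cauchy's inequality and Lemma~\ref{lem:average}, the difference of the main terms contributes
$$\ll MT^2J^2(\log M)^{-2}\ll M(\log M)^2.$$

\textbf{Arcs with $r>Q_0$.} Here $S^\sharp$ is negligible. Expand $|S|^2$ as a sum over $\alpha,\alpha'$. The terms with $N\alpha=N\alpha'$ form a sum of squared absolute values, one for each $(s,t)$. Since the arcs have bounded overlap, Parseval's identity and Lemma~\ref{lem:diag} bound their contribution by $O(M(\log M)^2)$.

Now fix $\alpha,\alpha'$ with $N\alpha\ne N\alpha'$, so that $\Delta\Delta'$ is not a square. We argue as in Heath-Brown's treatment of quaternary forms \cite{HB1}. For $|\n|,|\n'|\le A^{C+1}$ and $Y\le Q$ we claim that
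\begin{equation}\label{eq:sumK}
\sum_{r\le Y}K_r(\n,\n')\ll A^{O(1)}Y^3.
\end{equation}
First restrict to $r$ coprime to $2\Delta\Delta'$, and use \eqref{eq:K}. If the argument of the Ramanujan sum is non-zero, then $K_r\ll A^{O(1)}r^2$. Otherwise $K_r=r^2\varphi(r)\chi(r)$ for a non-principal character $\chi$ modulo $4\Delta\Delta'$. Writing $\varphi(r)=\sum_{d\mid r}\mu(d)r/d$ then gives the bound $O(A^{O(1)}Y^3\log M)$. There are $O(M^\ep)$ integers $r_0\le Y$ dividing $(2\Delta\Delta')^\infty$, and $K_{r_0}\ll A^{O(1)}r_0^3$. So \eqref{eq:sumK} follows by multiplicativity.

On the present arcs $|\beta|\le1/(Q_0Q)$, and for fixed $\beta$ the modulus $r$ runs over a subinterval of $(Q_0,Q]$. By \eqref{eq:Poisson}, the sum $\sum_r\sum_hS_\alpha\overline{S_{\alpha'}}$ is, up to a negligible error,
$$M^2\sum_{\n,\n'}\sum_rK_r(\n,\n')\cdot r^{-4}I_\alpha(M\beta,Q\n/r)\overline{I_{\alpha'}(M\beta,Q\n'/r)}.$$
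The factor multiplying $K_r$ is $O(A^{O(1)}r^{-4})$, with derivative $O(A^{O(1)}Qr^{-6})$. By \eqref{eq:sumK} and partial summation, the expression is $O(A^{O(1)}M^2Q/Q_0^2)$. Integrating over $\beta$ and summing over $\alpha,\alpha'$ gives $O(A^{O(1)}M^2/Q_0^3)=O(A^{O(1)}M^{4/5})$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}
The mean value of the divisor function shows that only $O(M/(\log M)^2)$ integers $m\le2M$ have more than $10\log\log M$ distinct prime factors. For any other admissible $m\in[M,2M]$, Lemma~\ref{lem:singular} gives $\rho JT\psi(m/M)\mathfrak S(m)\gg(\log M)^{2-\ep}$. By Proposition~\ref{prop:variance}, the number of these with $\N(m)=0$ is $O(M/(\log M)^{2-2\ep})$. Summing over dyadic intervals finishes the proof. \qed

\section{Application to Fermat near misses}\label{sec:Fermat}

\subsection{The conic bundles}
We use the conic bundles found in \cite[Prop.~5.2]{AL}, written in a uniform way. Let $n=\lambda m^2$, with $\lambda,f,g$ as in Table~\ref{tab:conics}.

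\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c}
$\lambda$&$f$&$g$&$d(r)$\\\hline
$1$&$y^2$&$x^2$&$8r(1-r^2)$\\
$2$&$x^2-y^2$&$xy$&$r^4+12r^2+4$\\
$-2$&$x^2+y^2$&$xy$&$r^4-12r^2+4$
\end{tabular}
\caption{Data for the conic bundles}\label{tab:conics}
\end{table}

The surface $X_n:x^4+y^4-nz^4=w^2$ in $\P(1,1,1,2)$ can be written as
$$(w-f)(w+f)=\lambda(g-mz^2)(g+mz^2).$$
Its boundary $D:z=0$ has only four rational points, all with $xy=0$, by Fermat's theorem. The four factors above have no common zero, so
$$\pi_1=\frac{w-f}{g-mz^2}=\frac{\lambda(g+mz^2)}{w+f}$$
is a morphism to $\P^1$. Its fibre over $r$ is isomorphic to the plane conic
\begin{equation}\label{eq:fibre}
2rf+(r^2-\lambda)g=m(r^2+\lambda)z^2.
\end{equation}
The binary form on the left has the discriminant $d(r)$ given in the table. Let $\pi_2$ be obtained from $\pi_1$ by $w\mapsto-w$. Then $C_1+C_2=-2K_{X_n}$, so $C_1\cdot C_2=4$.

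\begin{lemma}\label{lem:seed}
If a point of $U_n(\Z)$ has $\pi_1=r\in\Q^\times$ with $d(r)>0$, then $U_n(\Z)$ is not thin.
\end{lemma}
\begin{proof}
Since $r^2+\lambda\ne0$, the fibre $C$ over $r$ is smooth, and it meets $D$ in two distinct real points. They are not rational, because $x^2$ and $y^2$ have non-zero coefficients in \eqref{eq:fibre}. So $C$ has infinitely many integral points by Lemma~\ref{lem:Pell}.

On $D$ we have $\pi_1\pi_2=-\lambda$. Thus $\pi_1|_D$ and $\pi_2|_D$ ramify at the same points, which gives condition (a). Condition (b) holds as $D(\Q)$ is finite. Theorem~\ref{thm:general}(1) now applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Fermat}}
(1) Let $\lambda=\pm2$. The point $(x,y,w)=(m,1,m^2\mp1)$ lies on $U_n$. The first formula for $\pi_1$ is indeterminate there, but the second gives
$$r=\frac{\pm2m}{m^2\mp1}.$$
For $\lambda=2$ we always have $d(r)>0$, so Lemma~\ref{lem:seed} applies when $m\ge2$. For $\lambda=-2$ we have $d(r)>0$ whenever $r^2\le1/3$, so it applies when $m\ge4$. Table~\ref{tab:small} deals with the four remaining values of $n$. Its first two points are taken from \cite{AL}.

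\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c}
$n$&$2$&$-2$&$-8$&$-18$\\\hline
$(x,y,w)$&$(15,33,1112)$&$(47,39,2682)$&$(20,7,403)$&$(7,3,50)$\\
$r$&$4$&$-131/229$&$-1/3$&$-4/9$
\end{tabular}
\caption{Points to which Lemma~\ref{lem:seed} applies}\label{tab:small}
\end{table}

(3) A set which is not thin is infinite, and an infinite set of solutions contains one with $\max(x^2,y^2)\ge m$. Suppose that such a solution is given. If $m$ is a square, then $(x,\sqrt m,x^2)$ is a solution for every $x$. So in all cases we may assume that $x^2>m$ and $w\le0$. Then $w^2\ge x^4-m^2>(x^2-m)^2$, and hence
$$r=\frac{w-y^2}{x^2-m}<-1.$$
Thus $d(r)>0$, and Lemma~\ref{lem:seed} applies.

(2) For $m\equiv0,\pm1,4\bmod8$, combine (3) with the case $p=1$ of Theorem~\ref{thm:analytic}.

Now let $m\equiv\pm3\bmod8$, and fix a parameter $Y$. Suppose that a prime $p\equiv5\bmod8$ with $p\le Y$ divides $m$ exactly once. Then $m/p$ is admissible for $p$. With $O_Y(M/\log M)$ exceptions, Theorem~\ref{thm:analytic} applied to $m/p$ gives a point $(px,py,pw)\in U_{m^2}(\Z)$ with $(px)^2>m$, and (3) applies. The integers $m$ having no such prime factor have density
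$$\prod_{p\le Y,\ p\equiv5\bmod8}\Big(1-\frac1p+\frac1{p^2}\Big).$$
This tends to $0$ as $Y\to\infty$, so the number of exceptions up to $M$ is $o(M)$. \qed

\end{document}
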